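\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\real}{{\mathbb R}}

\begin{document}

\baselineskip=18pt

\begin{center}
{\large\bf Telling two bases from one in the word metrics of the integers}
\footnotetext{{\em 2020 Mathematics Subject Classification}. Primary 11A63, 11J86, 11J87, 20F65, 46B85.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
Abstract
\end{center}
\begin{quote}
\small We prove that $\z$, with the word metric given by the powers of $2$ together with the powers of $3$, has no quasi-isometric embedding into $L^1$. Hence it is not quasi-isometric to $\z$ with the word metric given by the powers of any one base. The same holds for the generators $2^i3^j$, whose metric has Hilbert compression zero. This settles two cases of a problem of M.\ Nathanson. We also show that the least positive integer which needs $h$ signed powers of $2$ and $3$ is at most $\exp(Ch\log\log h)$. This answers a question of J.\ Conway and M.\ Nathanson up to the factor $\log\log h$.
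\end{quote}

For a set $A$ of positive integers containing $1$, let $\ell_A(x)$ be the least number of elements of $\pm A$ with sum $x$, and let $d_A(x,y)=\ell_A(x-y)$. A map $f$ between metric spaces is a quasi-isometric embedding if
$C^{-1}d(x,y)-C\leqslant d(f(x),f(y))\leqslant Cd(x,y)+C$ for some $C$ and all $x,y$.
In \cite[Problem 5]{diam} M.\ Nathanson asked when two infinite generating sets $A,B$ give quasi-isometric spaces $(\z,d_A)$ and $(\z,d_B)$. His examples are the progressions $G_g=\{1,g,g^2,\dots\}$, their finite unions, and the sets $S_{\mathcal P}$ of positive integers whose prime factors lie in a finite set $\mathcal P$. The union $G_2\cup G_3$ was proposed by J.\ Conway. We consider the following cases of the problem.

\begin{question}\label{que}
Can $(\z,d_A)$ be quasi-isometric to some $(\z,d_{G_g})$ when $A=G_2\cup G_3$, or when $A=S_{\mathcal P}$ and $|\mathcal P|\geqslant2$?
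\end{question}

Question \ref{que} is a companion to the question of R.\ Schwartz whether $G_2$ and $G_3$ give quasi-isometric spaces, which we do not treat. All these spaces have infinite diameter \cite{diam}, and their balls of radius at least one are infinite, so growth does not separate them. It is shown in \cite{bilip} that the identity map is bi-Lipschitz for $G_a$ and $G_b$ only when $a$ and $b$ have a common power, and \cite{SV} studies maps which coarsely respect addition. Question \ref{que} allows arbitrary maps. The answer is ``no'' in both cases. Our main theorem covers the first case, and Theorem \ref{smooth} covers the second.

\begin{theorem}\label{main}
Let $a,b\geqslant2$ be coprime and let $U=G_a\cup G_b$. Then $(\z,d_U)$ has no quasi-isometric embedding into $L^1$, nor into $(\z,d_{G_g})$ for any $g\geqslant2$.
\end{theorem}

The proof needs integers of large length. Let $\lambda(h)$ be the least positive integer with $\ell_U(x)=h$. The growth of $\lambda$ for $a=2$, $b=3$ is Problem 1 of \cite{diam}, which goes back to Conway. The difficulty is that a short representation of $x$ may use terms much larger than $x$. The earlier bounds \cite{HT,DH} avoid such terms by using congruences. The best that we know follows from \cite{DH}: infinitely many $x$ have $\ell_U(x)>c\log x/(\log\log x\,\log\log\log x)$. This is too weak for Theorem \ref{main}, so we remove the factor $\log\log x$.

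\begin{theorem}\label{length}
Let $U$ be as above. There are $c,C>0$ such that, for all large $N$, at most $\sqrt N$ integers $x\in[1,N]$ satisfy
\[\ell_U(x)\leqslant c\,\frac{\log N}{\log\log\log N}.\]
Consequently $e^{ch}\leqslant\lambda(h)\leqslant e^{Ch\log\log h}$ for all large $h$.
\end{theorem}

\emph{Sources of the methods.} The averaging in Lemma \ref{average} is that of \cite{AMM}, and the Fourier approach to non-embeddability is in the spirit of \cite{KN}. Lemma \ref{digits} and the first step in the proof of Theorem \ref{length} adapt Stewart's argument on digits in two bases \cite{stewart}. The triangles in the proof of Theorem \ref{smooth} are those used by Tao \cite{tao}, and choosing a different basis of linear forms at each place is a device of \cite{CZ}. Theorem \ref{smooth} is related to the question in \cite{BG} whether $\{2^i3^j\}$ is a Kazhdan set, but does not answer it. For five or more multipliers, uniform nonconcentration near zero was proved recently in \cite{non}. We have only two multipliers and prove a weaker estimate, Lemma \ref{white}.

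\bigskip

We fix some terminology. The distance from $t$ to the nearest integer is $\|t\|$. The letters $c,C$ denote positive constants which may change from line to line. Unless we say otherwise they depend only on $a$ and $b$.

\begin{definition}
Let $\delta=1/(2ab)$.
\begin{enumerate}
\item A real number $t$ is called small if $\|t\|<\delta$.
\item For a measure $\nu$ on $(\real/\z)\smallsetminus\{0\}$ let $\psi_\nu(z)=\int\|z\theta\|^2\,d\nu(\theta)$. We call $\nu$ adapted to $A$ if $\psi_\nu(s)\leqslant1$ for every $s\in A$.
\end{enumerate}
\end{definition}

If $t$ is small with nearest integer $X$, then $aX$ and $bX$ are the integers nearest to $at$ and $bt$. In particular
\begin{equation}\label{expand}
\|at\|=a\|t\|\quad\mbox{and}\quad\|bt\|=b\|t\|.
\end{equation}
We use the following case of Baker's theorem on linear forms in logarithms; see \cite[Corollary 2.3]{matveev}. Let $X,Y$ be nonzero integers with $|X|,|Y|\leqslant e^H$, where $H\geqslant1$, and let $i,j$ be integers with $|i|,|j|\leqslant T$, where $T\geqslant3$. If $Xa^i+Yb^j\neq0$, then
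\begin{equation}\label{baker}
|Xa^i+Yb^j|\geqslant e^{-CH\log T}\max\{|X|a^i,|Y|b^j\}.
\end{equation}

\noindent {\bf Proof of Theorem \ref{main}}:\quad We use Theorem \ref{length}, whose proof comes afterwards. The first lemma reduces the second assertion to the first.

\begin{lemma}\label{one}
The space $(\z,d_{G_g})$ has a bi-Lipschitz embedding into $L^1$.
\end{lemma}

\noindent {\bf Proof of Lemma \ref{one}}:\quad Let $\sigma(z)=\sum_{k\geqslant1}\|z/g^k\|$. This function is even and subadditive, and $\sigma(g^i)\leqslant1$. Hence $\sigma\leqslant\ell_{G_g}$. Let $z_k$ be an integer nearest to $z/g^k$. Then
\[z=\sum_{k\geqslant0}(z_k-gz_{k+1})g^k,\qquad |z_k-gz_{k+1}|\leqslant\|z/g^k\|+g\|z/g^{k+1}\|.\]
Hence $\ell_{G_g}\leqslant(g+1)\sigma$. So $x\mapsto(e^{2\pi ix/g^k}-1)_{k\geqslant1}$ is a bi-Lipschitz embedding into complex $\ell^1$, which is isomorphic to a subspace of real $L^1$.\quad$\Box$

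\begin{lemma}\label{average}
Let $A$ be infinite, and let $F$ be a map from $\z$ to a real Hilbert space with $|F(x+s)-F(x)|\leqslant1$ for all $x\in\z$ and $s\in A$. There is a measure $\nu$ adapted to $A$ such that
\[\inf_x|F(x+z)-F(x)|^2\leqslant3\psi_\nu(z)\quad\mbox{for all }z\geqslant1.\]
\end{lemma}

\noindent {\bf Proof of Lemma \ref{average}}:\quad Let $M$ be an invariant mean on the bounded functions on $\z$, and let $f(x)=F(x+1)-F(x)$. The sequence $k\mapsto M_x\langle f(x+k),f(x)\rangle$ is positive definite. By Herglotz's theorem it is the Fourier transform of a finite measure $\mu$ on $\real/\z$. Therefore
\[M_x|F(x+z)-F(x)|^2=\int\Big|\sum_{k=0}^{z-1}e^{2\pi ik\theta}\Big|^2d\mu(\theta).\]
The left side is at most $1$ on the unbounded set $A$, so $\mu(\{0\})=0$. For $\theta\neq0$ the integrand is $\sin^2(\pi z\theta)/\sin^2(\pi\theta)$. Since $4\|t\|^2\leqslant\sin^2(\pi t)\leqslant\pi^2\|t\|^2$, we can take $d\nu=4\,d\mu/\sin^2(\pi\theta)$.\quad$\Box$

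\begin{lemma}\label{digits}
Let $N$ be large, $L=\log N$, and $\|\theta\|\geqslant1/(2N)$. There are at least $c\log L/\log\log L$ elements $s\in U$ with $s\leqslant2N^2$ such that $s\theta$ is not small.
\end{lemma}

\noindent {\bf Proof of Lemma \ref{digits}}:\quad We may assume $1/(2N)\leqslant\theta\leqslant1/2$. Let $D\geqslant1$ and $E=D(\log L)^2\leqslant L$. Suppose that $s\theta$ is small for every $s\in U$ in the range $e^D\leqslant s\theta\leqslant e^E$. Let $a^i$ and $a^{i'}$ be the first and last powers of $a$ in this range, and let $X$ be the integer nearest to $a^i\theta$. Then $1\leqslant X\leqslant Ce^D$, and (\ref{expand}) gives
\[\Big|\frac{X}{a^i\theta}-1\Big|=\frac{\|a^{i'}\theta\|}{a^{i'}\theta}\leqslant\delta ae^{-E}\leqslant\frac{e^{-E}}4.\]
Define $b^j$ and $Y$ in the same way. The fractions $X/a^i$ and $Y/b^j$ lie strictly between $0$ and $1$ and have coprime denominators, so they are distinct. Thus
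$0<|Xb^j-Ya^i|\leqslant e^{-E}Ya^i$.
Since $i,j\leqslant CL$, inequality (\ref{baker}) gives $E\leqslant CD\log L$, which is false for large $L$.

So the range contains an $s$ with $s\theta$ not small, and $s\leqslant e^E/\theta\leqslant2N^2$. The choices $D=(\log L)^{3m}$, $m=0,1,\dots$, give the required number of disjoint ranges.\quad$\Box$

\medskip

Suppose now that $(\z,d_U)$ embeds quasi-isometrically into $L^1$. The metric $\|f-f'\|_1^{1/2}$ on $L^1$ embeds isometrically into a Hilbert space, by the map which sends $f$ to the function $(\omega,t)\mapsto1_{t<f(\omega)}-1_{t<0}$. After rescaling, Lemma \ref{average} gives a measure $\nu$ adapted to $U$ with
\begin{equation}\label{lower}
\psi_\nu(z)\geqslant c'\ell_U(z)-C'\quad\mbox{for all }z\geqslant1,
\end{equation}
where $c',C'>0$ depend on the embedding.

Let $N$ be a large power of $a$, let $L=\log N$, and let $1\leqslant z\leqslant N$. If $\|\theta\|\leqslant1/(2N)$, then $\|z\theta\|\leqslant\|N\theta\|$. Otherwise Lemma \ref{digits} applies. In both cases
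\[\|z\theta\|^2\leqslant\|N\theta\|^2+C\,\frac{\log\log L}{\log L}\sum_{s\in U,\ s\leqslant2N^2}\|s\theta\|^2.\]
The sum has at most $CL$ terms. Integrating, we get $\psi_\nu(z)\leqslant CL\log\log L/\log L$. By Theorem \ref{length} we can choose $z$ with $\ell_U(z)\geqslant cL/\log\log L$. This contradicts (\ref{lower}) when $N$ is large.\quad$\Box$

\bigskip

\noindent {\bf Proof of Theorem \ref{length}}:\quad Let $L=\log N$ and $1\leqslant h\leqslant L$. For each $x\in[1,N]$ with $\ell_U(x)\leqslant h$ fix a shortest representation. Say that a term has type $a$ if it lies in $\pm G_a$, and type $b$ otherwise. Every subcollection of the terms is a shortest representation of its own sum. This has three consequences.
\begin{enumerate}
\item[(i)] No nonempty subcollection has sum zero.
\item[(ii)] A term of type $a$ occurs fewer than $a$ times, and similarly for $b$. So the sum of a subcollection is at most $C$ times its largest term, in absolute value.
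\item[(iii)] The sum of a nonempty subcollection of one type is at least $c$ times its largest term, in absolute value.
\end{enumerate}
To see (iii), let the largest term be $a^m$. If it occurs at least twice, the sum is at least $a^m$ by (ii). If it occurs once, then $-a^{m-1}$ occurs at most $a-2$ times, because $a^m-(a-1)a^{m-1}=a^{m-1}$. Then the sum is at least $a^{m-1}$ by (ii).

The terms of absolute value at most $N$ can be chosen in at most $(CL/h)^h$ ways. Let $u_1,\dots,u_n$ be the other terms, in order of decreasing absolute value. We will show that there are at most $(C\log L)^{Ch}$ possible sequences $u_1,\dots,u_n$. Assume $n\geqslant1$, and put
\[t_k=\log|u_k|,\qquad t_{n+1}=L,\qquad P_k=u_1+\dots+u_k,\qquad P_0=0.\]
Since $P_k$ is $x$ minus the remaining terms, (ii) gives $|P_k|\leqslant Ce^{t_{k+1}}$ for $0\leqslant k\leqslant n$. For $0\leqslant k<n$ and $k<m\leqslant n+1$ let
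\[r_k=t_{k+1}-\log\max\{|P_k|,N\},\qquad D(k,m)=t_{k+1}-t_m.\]
Thus $-C\leqslant r_k\leqslant D(k,n+1)$. When $r_k$ is bounded, the first $k$ terms leave only boundedly many choices for $u_{k+1}$. We first show that $r_k$ cannot be large too often.

\begin{lemma}\label{rise}
Let $\gamma_k=1+\lceil\log\max\{r_k,1\}\rceil$. If $N$ is large, then $\sum_k\gamma_k\leqslant7n\log L$.
\end{lemma}

\noindent {\bf Proof of Lemma \ref{rise}}:\quad Let $0\leqslant k<m\leqslant n$. The bounds on $P_k$ and $P_m$ give
\begin{equation}\label{up}
\log|P_m-P_k|\leqslant t_{k+1}-\min\{D(k,m+1),r_k\}+C.
\end{equation}
On the other hand,
\begin{equation}\label{down}
\log|P_m-P_k|\geqslant t_{k+1}-C\,(1+D(k,m))\log t_1.
\end{equation}
Indeed, if $u_{k+1},\dots,u_m$ have the same type, this follows from (iii). Otherwise write their sum as $Xa^i+Yb^j$, where $a^i$ and $b^j$ are the least powers that occur. Then $|X|,|Y|\leqslant Ce^{D(k,m)}$ and $i,j\leqslant2t_1$, so (\ref{down}) follows from (i), (iii) and (\ref{baker}). Combining (\ref{up}) and (\ref{down}), we get
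\begin{equation}\label{step}
\min\{D(k,m+1),r_k\}\leqslant C\,(1+D(k,m))\log t_1.
\end{equation}

For $k=0$ we have $r_0=D(0,n+1)$, so the minimum in (\ref{step}) is $D(0,m+1)$. Induction on $m$ gives $t_1-L\leqslant(C\log t_1)^n$. Since $n\leqslant L$, this implies $\log t_1\leqslant L^{3/2}$ for large $N$. Put $R=L^2$. We may now replace $C\log t_1$ by $R/4$ in (\ref{down}) and (\ref{step}).

Fix an integer $s\geqslant0$, and call $k$ heavy if $r_k\geqslant R^{s+1}$. For a heavy $k$ let $m\leqslant n$ be the last index with $D(k,m)<R^s$. Then $D(k,m+1)\geqslant R^s$; when $m=n$ this follows from $D(k,n+1)\geqslant r_k$. By (\ref{step}) we also have $D(k,m+1)<R^{s+1}$. Since $n<R$, there is an $l$ with $k<l\leqslant m$ and
\begin{equation}\label{gap}
R^{s-1}\leqslant t_l-t_{l+1}<R^{s+1}.
\end{equation}
No heavy $k'$ satisfies $k<k'<m$. Otherwise $|P_{k'}-P_k|\leqslant2\exp(t_{k+1}-R^{s+1})$, whereas (\ref{down}) gives $|P_{k'}-P_k|\geqslant\exp(t_{k+1}-R^{s+1}/2)$. Hence distinct heavy indices give distinct $l$.

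Each $l$ satisfies (\ref{gap}) for at most two values of $s$. Summing over $s$, we obtain
$\sum_k\lfloor\log_R\max\{r_k,1\}\rfloor\leqslant2n$.
Therefore $\sum_k\gamma_k\leqslant2n+3n\log R\leqslant7n\log L$.\quad$\Box$

\medskip

Let $K$ be a large constant, to be chosen in terms of $a$ and $b$. Call $k$ fresh if $r_k\geqslant K\gamma_k$. For a fresh $k$ let $m_k\leqslant n$ be the last index with $D(k,m_k)\leqslant K\gamma_k$, and call $u_{k+1},\dots,u_{m_k}$ the window of $k$. As before, $D(k,m_k+1)\geqslant K\gamma_k$. So (\ref{up}) gives
\begin{equation}\label{window}
|u_{k+1}+\dots+u_{m_k}|\leqslant Ce^{t_{k+1}-K\gamma_k},
\end{equation}
with $C$ independent of $K$. We attach to the sequence $u_1,\dots,u_n$ a record with the following entries:
\begin{enumerate}
\item the number $n$, the sign and type of every term, all the $\gamma_k$, and the set of fresh indices;
\item the integer $\lfloor2r_k\rfloor$ for every $k$ which is not fresh;
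\item the integer $m_k-k$ for every fresh $k$;
\item the difference of the exponents of any two terms which are consecutive among the terms of their type and lie in a common window.
\end{enumerate}

\begin{lemma}\label{record}
If $K$ is large enough, the record determines the sequence.
\end{lemma}

\noindent {\bf Proof of Lemma \ref{record}}:\quad Let two sequences have the same record and the same first $k$ terms. We mark the second one with primes. Then $t_{k+1}-t'_{k+1}=r_k-r'_k$. If $k$ is not fresh, this difference has absolute value less than $1/2<\log2$. The signs and types agree, so $u_{k+1}=u'_{k+1}$.

Let $k$ be fresh, and suppose that $u_{k+1}$ has type $a$; the other case is symmetric. Let $V$ and $W$ be the sums of the terms of types $a$ and $b$ in the window of $k$. By (iii) and (\ref{window}),
\[|W/V+1|\leqslant Ce^{-K\gamma_k},\]
and likewise for $W'/V'$. In particular $W,W'\neq0$ when $K$ is large. The record shows that $V'=a^iV$ and $W'=b^jW$ for some integers $i,j$, where $u'_{k+1}=a^iu_{k+1}$. Hence
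\[|b^ja^{-i}-1|\leqslant Ce^{-K\gamma_k}.\]
Both $r_k$ and $r'_k$ lie in $[0,e^{\gamma_k}]$. So $|i|\leqslant Ce^{\gamma_k}$, and then $|j|\leqslant Ce^{\gamma_k}$ as well. If $i\neq0$, then (\ref{baker}) gives $|b^ja^{-i}-1|\geqslant e^{-C\gamma_k}$. These constants do not depend on $K$, and $\gamma_k\geqslant1$, so this is impossible for large $K$. Thus $u_{k+1}=u'_{k+1}$.\quad$\Box$

\medskip

Fix such a $K$. A record has at most $Cn$ entries. The entries in items 2--4 which come from a given $k$ have absolute values adding up to at most $C\gamma_k$; for item 3 we use (ii). By Lemma \ref{rise}, a record is therefore described by at most $Cn$ nonnegative integers with sum at most $Cn\log L$. There are at most $(C\log L)^{Cn}$ such lists. Summing over $n\leqslant h$ and using Lemma \ref{record}, we find
\[\#\{x\in[1,N]:\ell_U(x)\leqslant h\}\leqslant(CL/h)^h(C\log L)^{Ch}.\]
Take $h=\lfloor\kappa L/\log\log L\rfloor$ with a small constant $\kappa>0$. The right side is then at most $e^{L/2}=\sqrt N$ for large $N$.

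Since $1\in U$, the lengths of consecutive integers differ by at most one. So $\lambda(h)\leqslant N$ as soon as some $x\in[1,N]$ has $\ell_U(x)\geqslant h$, and this holds when $\log N=Ch\log\log h$. The lower bound for $\lambda(h)$ follows from the expansion in base $a$.\quad$\Box$

\bigskip

For the sets $S_{\mathcal P}$ a stronger statement holds: the Hilbert compression exponent is zero.

\begin{theorem}\label{smooth}
Let $\mathcal P$ be a finite set of at least two primes, and let $S=S_{\mathcal P}$. There is no Lipschitz map $F$ from $(\z,d_S)$ to a Hilbert space such that
\[|F(x)-F(y)|\geqslant c'd_S(x,y)^\alpha-C'\]
for some $\alpha,c',C'>0$ and all $x,y$. In particular $(\z,d_S)$ has no quasi-isometric embedding into $L^1$, nor into any $(\z,d_{G_g})$.
\end{theorem}

\noindent {\bf Proof of Theorem \ref{smooth}}:\quad The last assertion follows from the case $\alpha=1/2$ and Lemma \ref{one}, as in the proof of Theorem \ref{main}.

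Choose distinct $p,q\in\mathcal P$ and take $a=p$, $b=q$. Let $\theta\in\real$. For $i,j\in\z$ call the lattice point $(i\log p,j\log q)$ black if $p^iq^j\theta$ is small, and white otherwise. Label a black point by $X/(p^iq^j)$, where $X$ is the integer nearest to $p^iq^j\theta$. Adjacent black points have the same label. For $r\in\z[1/pq]$ let
\[\Delta(r)=\big\{(\xi,\eta)\in\real^2:\ |r|_p\leqslant e^\xi,\ \ |r|_q\leqslant e^\eta,\ \ |\theta-r|<\delta e^{-\xi-\eta}\big\}.\]
The lattice points of $\Delta(r)$ are exactly the black points with label $r$. The sets $\Delta(r)$ are disjoint, because a common point would give $|r-r'|_p|r-r'|_q|r-r'|<1$, and hence $r=r'$.

A triangle of size $t>0$ will mean a set $\{\xi\geqslant\xi_0,\ \eta\geqslant\eta_0,\ \xi+\eta<\xi_0+\eta_0+t\}$, and $(\xi_0,\eta_0)$ is its corner. If $W$ is a triangle, the nonempty sets $\Delta(r)\cap W$ are triangles. We call them the pieces of $W$.

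We need the Subspace Theorem of Schmidt and Schlickewei \cite[Chapter 7]{BoGu}. For each $v\in\{\infty,p,q\}$ let $L_{v,1},\dots,L_{v,d}$ be independent rational linear forms in $d\geqslant2$ variables, and let $\epsilon>0$. Then the nonzero $\mathbf z\in\z^d$ with
$\prod_{v,k}|L_{v,k}(\mathbf z)|_v\leqslant(\max_k|z_k|)^{-\epsilon}$
lie in finitely many proper subspaces of $\q^d$.

\begin{lemma}\label{budget}
For every $K\geqslant1$ there is $T_0$ with the following property. For every $\theta$ and every triangle $W$ of size $T\geqslant T_0$ whose corner is a lattice point, the pieces of $W$ of size at least $T/K$ have total size at most $5T/4$.
\end{lemma}

\noindent {\bf Proof of Lemma \ref{budget}}:\quad Take a sequence of counterexamples with $T\to\infty$. Multiplying $\theta$ by some $p^iq^j$, we move the corner of $W$ to the origin. Adding an integer to $\theta$ does not change the pieces, so we may assume $2\leqslant\theta<3$. By area there are at most $K^2$ pieces of size at least $T/K$, and we may assume that their number $n$ is constant.

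Let their labels be $r_1,\dots,r_n$, and write the $k$th piece as $\{\xi\geqslant\xi_k,\ \eta\geqslant\eta_k,\ \xi+\eta<\zeta_k\}$. Then
\[e^{\xi_k}=\max\{1,|r_k|_p\},\quad e^{\eta_k}=\max\{1,|r_k|_q\},\quad |r_k-\theta|\leqslant e^{-\zeta_k},\quad 1<r_k<4.\]
Put $y_k=\zeta_k-\eta_k$, so that the piece has size $y_k-\xi_k$. Passing to a subsequence, we assume that these four parameters, divided by $T$, converge to $\bar\xi_k,\bar\eta_k,\bar\zeta_k,\bar y_k\in[0,1]$.

Let $V\subseteq\q^n$ be a subspace of least dimension $d$ which contains $(r_1,\dots,r_n)$ for infinitely many of the counterexamples, and keep only these. For a set $I$ of indices let $\rho(I)$ be the rank of the corresponding coordinate functions on $V$.

We claim that $I(x)=\{k:\bar\xi_k<x<\bar y_k\}$ satisfies $\rho(I(x))=|I(x)|$. The pieces with $k\in I(x)$ meet the line $\xi=xT$ in disjoint segments which start at the heights $\eta_k$ and whose lengths tend to infinity. So the differences between these $\eta_k$ tend to infinity in absolute value. In a fixed linear relation among at least two of these $r_k$, the term with the largest $\eta_k$ would eventually dominate all the others $q$-adically. A relation with one term is excluded by $r_k\neq0$. This proves the claim. Since
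\[\int_0^1|I(x)|\,dx=\sum_k(\bar y_k-\bar\xi_k)\geqslant\frac54,\]
it also shows that $d\geqslant2$.

Choose greedily two bases $B,B'$ among the coordinate functions on $V$, the first in order of increasing $\bar\xi_k$ and the second in order of decreasing $\bar y_k$. The sets $\{k:\bar\xi_k<x\}$ and $\{k:\bar y_k>x\}$ cover all the indices and meet in $I(x)$. By submodularity of the rank,
\[\sum_{k\in B'}\bar y_k-\sum_{k\in B}\bar\xi_k=\int_0^1\big(\rho\{k:\bar y_k>x\}+\rho\{k:\bar\xi_k<x\}-d\big)\,dx\geqslant\int_0^1|I(x)|\,dx\geqslant\frac54.\]

At $p$ take the forms $r_k$, $k\in B$. At $q$ take the forms $r_k$, $k\in B'$. At $\infty$ take $r_{k_0}$ and the differences $r_k-r_{k_0}$, $k\in B'\smallsetminus\{k_0\}$, where $k_0\in B'$ has the largest $\bar\zeta_k$. We have $|r_k-r_{k_0}|\leqslant e^{-T\bar\zeta_k+o(T)}$ and $|r_{k_0}|\leqslant4e^{T-\zeta_{k_0}}$. So the product of the absolute values of all these forms is eventually at most
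\[\exp\Big(T\Big(\sum_{k\in B}\bar\xi_k-\sum_{k\in B'}\bar y_k+1+o(1)\Big)\Big)\leqslant e^{-T/5}.\]
Use $(r_k)_{k\in B}$ as coordinates on $V$, and multiply the vector by a common denominator $p^iq^j\leqslant e^{2T}$. The product does not change, and the coordinates become integers of size at most $4e^{2T}$. The Subspace Theorem with $\epsilon=1/11$ now places infinitely many of the counterexamples in one proper subspace of $V$. This contradicts the choice of $V$.\quad$\Box$

\begin{lemma}\label{white}
For every $\epsilon>0$ there is $c_\epsilon>0$ such that, for every $\theta$, every white point $w$ and every $R\geqslant1$, at least $c_\epsilon R^{2-\epsilon}$ white points lie within distance $R$ of $w$ in the maximum norm.
\end{lemma}

\noindent {\bf Proof of Lemma \ref{white}}:\quad Let $n(R)\geqslant1$ be the least such number of white points over all $\theta$ and $w$. Let $K$ be large and let $t$ be large in terms of $K$. Take a triangle $W$ of size $T=Kt$ whose corner is a lattice point and whose centroid is within $O(1)$ of $w$.

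Each piece of $W$ misses $w$, so it lies on one side of a line through $w$ parallel to a side of $W$, and its size is at most $2T/3+O(1)$. By Lemma \ref{budget} with $2K$ in place of $K$, the pieces of size at least $t/2$ have total area at most
\[\frac12\cdot\frac{5T}4\cdot\Big(\frac{2T}3+O(1)\Big)=\frac5{12}T^2+O(T).\]

Divide the plane into squares of side $t$. At least $K^2/2-O(K)$ of them lie in $W$. If such a square has no white point, all its lattice points have the same label. Then a single piece, of size at least $t/2$, contains the square apart from a rim of width $O(1)$. By the area bound there are at most $0.42K^2$ such squares. Hence at least $K^2/20$ squares in $W$ contain a white point. Among them we can choose $K^2/320$ which are at distance at least $3t$ from each other. This gives
\[n(2Kt)\geqslant\frac{K^2}{320}\,n(t)\quad\mbox{for all large }t.\]
Fix $K$ so large that $K^2/320\geqslant(2K)^{2-\epsilon}$, and iterate.\quad$\Box$

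\medskip

Suppose that $F$ exists, and fix $0<\epsilon<2\alpha$. From now on the constants may depend on $F$, $\mathcal P$ and $\epsilon$. After rescaling $F$, Lemma \ref{average} gives a measure $\nu$ adapted to $S$ with
\begin{equation}\label{lower2}
\psi_\nu(z)\geqslant c\,\ell_S(z)^{2\alpha}-C\quad\mbox{for all }z\geqslant1.
\end{equation}

Let $E(m)$ be the exponent of the group $(\z/m\z)^\times$. By \cite[Theorem 1]{EPS} there are infinitely many $m$ with $E(m)\leqslant(\log m)^{C\log\log\log m}$. If a prime power $p_0^k$ divides $m$, then $p_0^{k-2}\leqslant E(m)$. So removing the primes of $\mathcal P$ from these $m$ changes them by a factor $m^{o(1)}$. We obtain arbitrarily large $m$, coprime to $\mathcal P$, with $\log E(m)=(\log m)^{o(1)}$.

For such an $m$ let $J=\lceil\log_2m\rceil$ and $u=(pq)^{2J}$. As in \cite{DH,diam}, the integers of length at most $h$ occupy at most $(2E(m)^{|\mathcal P|}+1)^h$ residue classes modulo $m$. Since $u$ is invertible modulo $m$, there is a $z\in[1,m]$ with $\ell_S(uz)\geqslant J^{1-o(1)}$.

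We claim that for every $\theta$,
\[\|uz\theta\|^2\leqslant CJ^{\epsilon-2}\sum_{0\leqslant i,j\leqslant6J}\|p^iq^j\theta\|^2.\]
If some point with $2J\leqslant i,j\leqslant4J$ is white, this follows from Lemma \ref{white} with $R=J$. If all these points are black, then (\ref{expand}) gives $\|p^iq^j\theta\|=p^{i-2J}q^{j-2J}\|u\theta\|$ for each of them. For those with $i\geqslant3J$, of which there are at least $J^2$, this is at least $z\|u\theta\|\geqslant\|uz\theta\|$. The claim follows.

Integrating, we get $\psi_\nu(uz)\leqslant CJ^\epsilon$. This contradicts (\ref{lower2}) when $m$ is large.\quad$\Box$

\bigskip

We have not solved Nathanson's problem for arbitrary generating sets, and we do not know whether $G_2\cup G_3$ and $S_{\{2,3\}}$ give quasi-isometric spaces. The factor $\log\log h$ in Theorem \ref{length} comes from the factor $\log T$ in (\ref{baker}). We expect that it is unnecessary, but have not been able to remove it.

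\begin{conj}
For coprime $a,b\geqslant2$ there is a constant $C$ such that $\lambda(h)\leqslant e^{Ch}$ for all $h\geqslant1$.
\end{conj}

\end{document}
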